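\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\N{{\bf N}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\title{A short proof by moments of the sub-Strauss blow-up\\
for semilinear wave equations\\
with scattering damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai and Takamura showed in 2017 that a damping in the scattering range
does not prevent blow-up below the Strauss exponent,
and that the lifespan obeys the same upper bound as without damping.
Their proof combines the asymptotics of an exponential eigenfunction of the Laplacian,
a comparison argument and a nonlinear iteration.
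\par
We prove the same estimates in all dimensions without these three tools.
The moments $\int|x|^{2k}u\,dx$ satisfy a triangular system
and are bounded from below by induction on $k$.
One moment, of order comparable to the time, gives the required lower bound
of the nonlinear term, and H\"older's inequality completes the proof.
\end{abstract}

\section{Introduction}
\par\quad
We study the lifespan of solutions to
\begin{equation}
\label{IVP}
\left\{
\begin{array}{l}
\d u_{tt}-\Delta u+b(t)u_t=|u|^p
\quad\mbox{in}\ \R^n\times[0,T),\qquad b(t):=\frac{\mu}{(1+t)^\beta},\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e g(x),\quad x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\in\N$, $p>1$, $\mu>0$ and $\beta>1$,
and the parameter $\e>0$ measures the size of the data.

The role of $\beta$ is explained by Wirth's linear theory \cite{Wir1,Wir2}.
For $-1<\beta<1$ the damping is effective,
and the critical power is the Fujita exponent $1+2/n$;
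see Todorova and Yordanov \cite{TY}, Zhang \cite{Z},
and Lin, Nishihara and Zhai \cite{LNZ}.
For $\beta=1$ it depends on $\mu$; see Ikeda and Sobajima \cite{IS}.
For $\beta>1$ linear solutions scatter to free waves,
and the relevant number is the Strauss exponent $p_S(n)$.
For $n\ge2$ this is the positive zero of
\begin{equation}
\label{gamma}
\gamma(p,n):=2+(n+1)p-(n-1)p^2,
\end{equation}
and we set $p_S(1):=\infty$.
Without damping, the blow-up for $1<p<p_S(n)$ is due to
John \cite{John}, Kato \cite{Kato}, Glassey \cite{Gla} and Sideris \cite{Sid};
the history of the lifespan estimates can be found in Takamura \cite{Tak}.

For (\ref{IVP}), Lai and Takamura \cite{LT} proved that
$T\le C\e^{-2p(p-1)/\gamma(p,n)}$ when $1<p<p_S(n)$.
The heart of the matter is the estimate
\begin{equation}
\label{key}
\int_{\R^n}|u(x,t)|^pdx\ge C^{-1}\e^pt^{(n-1)(1-p/2)}
\quad\mbox{for large}\ t.
\end{equation}
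Following Yordanov and Zhang \cite{YZ},
they obtain it by testing the equation with $e^{-t}\phi_1(x)$, where
\[
\phi_1(x)=\int_{S^{n-1}}e^{x\cdot\omega}dS_\omega
\sim C|x|^{-(n-1)/2}e^{|x|}\quad\mbox{as}\ |x|\to\infty.
\]
The damping produces a term of unknown sign, which is handled by a comparison argument.
The lifespan is then found by iterating a nonlinear integral inequality.

Wakasa and Yordanov \cite{WY} later settled the case $p=p_S(n)$,
using $\phi_1(\lambda x)$ and bounds for the fundamental system of
$y''+by'=\lambda^2y$.
Ikeda, Tu and Wakasa \cite{ITW} removed the sign condition on $b$,
with a test function built from the conjugate equation and an iteration.
Liu and Wang \cite{LW} simplified the treatment of the damping
by a change of the time variable,
again working with a positive solution of $\Delta\phi=\lambda^2\phi$.
The recent work of Nascimento and Palmieri \cite{NP} on borderline damping
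follows the scheme of \cite{LT} in the subcritical case.
For $b\equiv0$ and $\int g\,dx>0$,
Ikeda, Sobajima and Wakasa \cite[Section 2]{ISW} gave a short proof with no iteration.
It relies on the explicit free wave $((\lambda+t)^2-|x|^2)^{-(n-1)/2}$,
and Palmieri and Takamura \cite{PT} point out that this method
does not carry over to time-dependent scattering damping.

The purpose of this paper is to prove the theorems of \cite{LT}
without any solution of the wave equation, of its conjugate, or of an eigenvalue problem.
We test (\ref{IVP}) only with the monomials $|x|^{2k}$.
Since
\begin{equation}
\label{lap}
\Delta|x|^{2k}=2k(2k+n-2)|x|^{2k-2},
\end{equation}
each moment of $u$ is driven by the preceding one.
Positivity therefore passes from one moment to the next,
and no comparison argument is needed.
The damping costs a single bounded factor, independent of $k$.
For $k\approx t$, the weight $|x|^{2k}$ on the ball $|x|\le t+R$
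is concentrated within a bounded distance of the light cone,
and this gives (\ref{key}).
All the integrals of weights that occur are integrals of powers.

\begin{rem}
\rm
To our knowledge, the derivation of (\ref{key}) from the moments is new.
The other ingredients are not.
The zeroth moment is the classical functional of \cite{Kato,Gla,Sid},
and the multiplier $m$ below is that of \cite{LT} up to a constant factor.
The weighted integral in Section 4 is an instance of the test function method
of Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Z}.
The idea of comparing its upper bound with (\ref{key}), instead of iterating,
is taken from \cite{ISW}.
\end{rem}

The theorems are stated in Section 2.
Section 3 contains the moment estimate and the proof of (\ref{key}).
The general lifespan bound follows in Section 4,
and its refinements for $n=1,2$ in Section 5.
No outside result is used in the proofs.

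\section{Main Result}
\par\quad
The class of solutions is the one used in \cite{LT}.

\begin{Def}
An energy solution of (\ref{IVP}) on $[0,T)$ is a function
\[
u\in C([0,T),H^1(\R^n))\cap C^1([0,T),L^2(\R^n))\cap L^p_{\rm loc}(\R^n\times(0,T))
\]
with $u(\cdot,0)=\e f$ and $u_t(\cdot,0)=\e g$ such that
\begin{equation}
\label{weak}
\begin{aligned}
&\int_{\R^n}u_t(x,t)\phi(x,t)dx-\e\int_{\R^n}g(x)\phi(x,0)dx\\
&+\int_0^t\!\!\int_{\R^n}\{-u_t\phi_t+\nabla u\cdot\nabla\phi+b(s)u_t\phi\}dxds
=\int_0^t\!\!\int_{\R^n}|u|^p\phi\,dxds
\end{aligned}
\end{equation}
for all $\phi\in C_0^\infty(\R^n\times[0,T))$ and $0\le t<T$.
\end{Def}

From now on, $C$ denotes positive constants which may change from line to line
and depend only on $f,g,n,p,\mu,\beta$ and the number $R$ in (\ref{support}).
The next three statements are Theorems 2.1--2.3 of \cite{LT}, with $\e_0=1$.

\begin{thm}
\label{thm1}
Let $n\ge1$, $\beta>1$ and $1<p<p_S(n)$.
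Let $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ satisfy $f\ge0$, $g\ge0$ and $f\not\equiv0$.
If $0<\e\le1$ and $u$ is an energy solution of (\ref{IVP}) on $[0,T)$ with
\begin{equation}
\label{support}
{\rm supp}\,u\subset\{(x,t)\in\R^n\times[0,T):|x|\le t+R\}
\end{equation}
for some $R\ge1$, then
\[
T\le C\e^{-2p(p-1)/\gamma(p,n)}.
\]
\end{thm}

A nontrivial initial speed gives better bounds in low dimensions.

\begin{thm}
\label{thm2}
In the setting of Theorem \ref{thm1}, let $n=2$, $1<p<2$ and $\int_{\R^2}g\,dx\ne0$.
Then $T\le C\e^{-(p-1)/(3-p)}$.
\end{thm}

\begin{thm}
\label{thm3}
In the setting of Theorem \ref{thm1}, let $n=1$ and $\int_{\R}g\,dx\ne0$.
Then $T\le C\e^{-(p-1)/2}$.
\end{thm}

\section{Lower Bound of the Functionals}
\par\quad
Put $p':=p/(p-1)$ and, for $k=0,1,2,\dots$,
\[
F_k(t):=\int_{\R^n}|x|^{2k}u(x,t)dx,\qquad
N(t):=\int_{\R^n}|u(x,t)|^pdx.
\]
By (\ref{support}) we have $F_k\in C^1([0,T))$,
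and the assumptions on the data give $F_k(0)\ge0$ and $F_k'(0)\ge0$.
The multiplier
\[
m(t):=\exp\left(\int_0^tb(s)ds\right)
\]
is increasing, and $1\le m(t)\le e^{\mu/(\beta-1)}$.

In (\ref{weak}), take $\phi\ge0$ equal to $|x|^{2k}$
near $\{(x,s):|x|\le s+R,\ 0\le s\le t\}$.
Integrating by parts in $x$ and using (\ref{lap}), we get
\[
F_k'(t)-F_k'(0)+\int_0^tb(s)F_k'(s)ds=\int_0^tH_k(s)ds,
\]
where
\[
H_0:=N,\qquad
H_k:=2k(2k+n-2)F_{k-1}+\int_{\R^n}|x|^{2k}|u|^pdx\quad(k\ge1).
\]
In particular, $N$ is integrable over $[0,t]$ for each $t<T$,
the function $F_k'$ is absolutely continuous there,
and $(mF_k')'=mH_k$ almost everywhere. Hence
\begin{equation}
\label{first}
m(t)F_k'(t)=F_k'(0)+\int_0^tm(s)H_k(s)ds.
\end{equation}
If $H_k\ge0$, then $F_k'\ge0$, so that $F_k\ge0$ and $(mF_k)'\ge mF_k'$.
Integrating (\ref{first}), we see that
\begin{equation}
\label{second}
m(t)F_k(t)\ge F_k(0)+tF_k'(0)+\int_0^t(t-s)m(s)H_k(s)ds
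\quad\mbox{if}\ H_k\ge0.
\end{equation}

\begin{lem}
\label{lem1}
For all $k\ge0$ and $0\le t<T$,
\begin{equation}
\label{moment}
m(t)F_k(t)\ge c_kF_0(0)\,t^{2k},
\quad\mbox{where}\quad
c_k:=\prod_{j=1}^k\left(1+\frac{n-1}{2j-1}\right),\quad c_0:=1.
\end{equation}
\end{lem}
\begin{proof}
The case $k=0$ follows from (\ref{second}), because $H_0=N\ge0$.
If (\ref{moment}) holds for $k-1$, then
$m(s)H_k(s)\ge2k(2k+n-2)c_{k-1}F_0(0)s^{2k-2}\ge0$,
and (\ref{second}) gives
\[
m(t)F_k(t)\ge\frac{2k(2k+n-2)}{2k(2k-1)}\,c_{k-1}F_0(0)\,t^{2k}=c_kF_0(0)\,t^{2k}.
\]
\end{proof}

The constants $c_k$ grow at least like $k^{(n-1)/2}$.
Indeed, since $1/(2j-1)\ge1/(2j)$,
\begin{equation}
\label{ck}
c_k^2\ge\prod_{i=1}^{2k}\frac{i+n-1}{i}=\binom{2k+n-1}{n-1}\ge\frac{(2k+1)^{n-1}}{(n-1)!}.
\end{equation}
On the other hand, $\int_{|x|\le r}|x|^{2kp'}dx=|S^{n-1}|r^{2kp'+n}/(2kp'+n)$,
with $|S^0|=2$.
So H\"older's inequality and (\ref{support}) yield
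\begin{equation}
\label{holder}
F_k(t)\le C(t+R)^{2k}\left(\frac{(t+R)^n}{2k+1}\right)^{1/p'}N(t)^{1/p},
\end{equation}
where $C$ is independent of $k$.

\begin{lem}
\label{lem2}
For $R\le t<T$, we have $N(t)\ge C^{-1}\e^pt^{(n-1)(1-p/2)}$.
\end{lem}
\begin{proof}
Let $k$ be the integer part of $t$.
Then $2k+1\ge t$ and $(t+R)^{2k}\le e^{2R}t^{2k}$.
Since $F_0(0)=\e\int f\,dx>0$ and $m$ is bounded,
(\ref{moment}), (\ref{ck}) and (\ref{holder}) give
\[
C^{-1}\e\,t^{(n-1)/2}\,t^{2k}\le F_k(t)\le Ct^{2k}\,t^{(n-1)/p'}N(t)^{1/p}.
\]
Cancel $t^{2k}$ and take the $p$-th power.
\end{proof}

\section{Proof for Theorem \ref{thm1}}
\par\quad
If $T\le2R$, all three theorems are trivial, because $\e\le1$.
Otherwise fix $\tau\in[2R,T)$, put $q:=2p'$, and set
\[
Y:=\int_0^\tau(\tau-t)^qN(t)dt<\infty.
\]
For $0\le t\le\tau$, the case $k=0$ of (\ref{second}) and (\ref{holder}) gives
\[
tF_0'(0)+\int_0^t(t-s)N(s)ds\le m(t)F_0(t)\le C\tau^{n/p'}N(t)^{1/p}.
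\]
Multiply this by $q(q-1)(\tau-t)^{q-2}$ and integrate over $[0,\tau]$.
On the left we use Fubini's theorem and
$\int_s^\tau q(q-1)(\tau-t)^{q-2}(t-s)dt=(\tau-s)^q$.
On the right we use $q-2=q/p$ and H\"older's inequality. The result is
\[
\tau^qF_0'(0)+Y\le C\tau^{n/p'}\int_0^\tau\{(\tau-t)^qN(t)\}^{1/p}dt
\le C\tau^{(n+1)/p'}Y^{1/p}.
\]
By Young's inequality,
\begin{equation}
\label{upper}
\tau^qF_0'(0)+Y\le C\tau^{n+1}.
\end{equation}

Lemma \ref{lem2}, applied for $\tau/2\le t\le\tau$, shows that
\[
Y\ge C^{-1}\e^p\tau^{q+1+(n-1)(1-p/2)}.
\]
Since $F_0'(0)\ge0$ and
\[
q-n+(n-1)\left(1-\frac p2\right)
=\frac{p+1}{p-1}-\frac{(n-1)p}{2}=\frac{\gamma(p,n)}{2(p-1)},
\]
comparison with (\ref{upper}) gives $\e^p\tau^{\gamma(p,n)/\{2(p-1)\}}\le C$.
As $\gamma(p,n)>0$ for $1<p<p_S(n)$, this means that
$\tau\le C\e^{-2p(p-1)/\gamma(p,n)}$.
Letting $\tau\uparrow T$ proves Theorem \ref{thm1}.
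\hfill$\Box$

\section{Proof for Theorem \ref{thm2} and Theorem \ref{thm3}}
\par\quad
Now $F_0'(0)=\e\int g\,dx>0$.
Keeping only the first term of (\ref{upper}), we obtain
\[
\e\,\tau^{q-n-1}\le C\quad\mbox{for}\ 2R\le\tau<T.
\]
The exponent $q-n-1$ equals $(3-p)/(p-1)$ for $n=2$ and $2/(p-1)$ for $n=1$,
and it is positive in both theorems.
Letting $\tau\uparrow T$ proves them.
\hfill$\Box$

\begin{rem}
\rm
The proof also covers any real-valued $b\in L^1(0,\infty)$,
the class considered in \cite{LW}, with constants depending on $\|b\|_{L^1}$.
If $H_k\ge0$, then (\ref{first}) still gives $F_k'\ge0$.
Now replace $m$ by $\exp(\int_0^t|b|\,ds)$, which is bounded and non-decreasing.
Then $(mF_k')'=mH_k+(|b|-b)mF_k'\ge mH_k$.
So (\ref{second}) holds for the new multiplier, and the rest is unchanged.
\end{rem}

\end{document}
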